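\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vote}{\operatorname{vote}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\pmffe}{\texttt{pmffe}}
\newcommand{\mwp}{\texttt{mwp}}
\newcommand{\miwp}{\texttt{miwp}}

\begin{document}

\title{Popular matchings with forbidden/forced elements and weights:\\ short lists, master lists, and few stable or dominant matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faenza, Powers, and Zhang classified the complexity of finding a popular matching with forced and forbidden vertices and edges in a bipartite graph, according to the number of elements of each kind. Two forced edges already make the problem NP-complete.

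We refine this classification in two ways. First, we extend it to all bounds on the lengths of the preference lists. The problem is polynomial if the lists on one side have length at most two, while every hard case remains hard on planar graphs of maximum degree three. Second, we solve the problem, with any number of forced and forbidden elements, in time $O^*(\min\{\sigma,\delta\})$, where $\sigma$ and $\delta$ are the numbers of stable and of dominant matchings. The algorithm takes linear time if one side has a master list. A popular matching of optimal weight can be found in time $O^*(\sigma\delta)$. Neither exponent can be lowered under the Strong Exponential Time Hypothesis. Finally, $1/2$ remains the best possible approximation factor for the maximum weight problem even with maximum degree three and master lists on both sides, unless P=NP.
\end{abstract}

\section{Introduction}

In the marriage model of Gale and Shapley~\cite{GS}, each vertex of a bipartite graph ranks its neighbors strictly. A matching is \emph{popular}~\cite{Gar} if it does not lose a vote among the vertices against any other matching. Two families of popular matchings are well understood: \emph{stable} matchings, which have minimum size, and \emph{dominant} matchings, which have maximum size. Linear functions can be optimized over either family in polynomial time~\cite{ILG,CK}.

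The set of all popular matchings is harder to handle. Faenza, Powers, and Zhang~\cite{FPZ} determined for which numbers of forced and forbidden vertices and edges the existence of a popular matching is NP-complete. They deduced that, for nonnegative weights, the maximum weight problem has approximation threshold $1/2$ and the minimum weight problem is inapproximable. These results also appear in~\cite{FKPZ}, together with a polynomial algorithm for graphs of bounded treewidth. Further hardness results were derived from problems on stable matchings in~\cite{CFKP}. Kavitha~\cite{Kav20} solved the weighted problem on $n$ vertices in time $O^*(2^{n/4})$, where $O^*$ hides factors polynomial in the input size.

The closest work on restricted preferences is by Schlotter and Cseh~\cite{SC}, who add a bound $k$ on the number of blocking edges. They show that finding such a popular matching through a given edge is NP-complete for $k=1$ and maximum degree three. For master lists, they give an $O(|E|^{k+1})$ algorithm and prove W[1]-hardness in $k$. The problems studied here place no bound on blocking edges.

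\smallskip
\noindent{\bf Our contribution.} We extend the classification of~\cite{FPZ} to every pair of bounds on the list lengths, and show that planarity does not change it. We then prove that the problem with forced and forbidden elements can be hard only if the instance has both many stable and many dominant matchings. For the weighted problems, an abundance of either kind is enough for hardness. Our algorithms do not list the popular matchings, of which there can be exponentially many even if the stable and the dominant matching are both unique.

Cseh and Kavitha~\cite{CK} split a popular matching into a part that extends to a stable matching and a part that extends to a dominant one. Our main tool refines their decomposition: the extension can be chosen so that it also controls the other part. Once the extension is fixed, the search reduces to a problem of Gale--Shapley type.

\smallskip
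\noindent{\bf Organization of the paper.} Section~\ref{sec:results} states the results and Section~\ref{sec:def} recalls the facts we need. Section~\ref{sec:alg} contains the algorithms, and Section~\ref{sec:red} the reduction behind all the lower bounds. The main theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:last} gives two consequences.

\section{Problems and statement of main results}\label{sec:results}

A \emph{preference system} is a simple bipartite graph $G=(V,E)$, with $V=A\cup B$, in which every vertex $u$ strictly ranks its set of neighbors $\Gamma(u)$. We call the vertices of $A$ \emph{men} and those of $B$ \emph{women}. For a matching $M$, let $V(M)$ be the set of covered vertices and $M(u)$ the partner of $u$. If $u$ is exposed we write $M(u)=\emptyset$, and every vertex ranks $\emptyset$ last.

Let $\phi(M,N)$ count the vertices $u$ that prefer $M(u)$ to $N(u)$. The matching $M$ is \emph{popular} if $\phi(M,N)\ge\phi(N,M)$ for all matchings $N$. It is \emph{dominant} if, moreover, the inequality is strict whenever $|N|>|M|$. An edge \emph{blocks} $M$ if its ends prefer each other to their partners, and $M$ is \emph{stable} if no edge blocks it. We write $\sigma$ and $\delta$ for the numbers of stable and dominant matchings; both are positive. A \emph{master list} on one side is a linear order of that side with which all lists of the other side agree. Its existence implies $\sigma=1$~\cite{IMS}.

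\begin{problem}[\pmffe]
{\bf Given:} a preference system, disjoint sets $U^{in},U^{out}\subseteq V$, and disjoint sets $F^{in},F^{out}\subseteq E$ whose edges have no end in $U^{in}\cup U^{out}$. {\bf Find:} a popular matching $M$ with $U^{in}\subseteq V(M)\subseteq V\setminus U^{out}$ and $F^{in}\subseteq M\subseteq E\setminus F^{out}$, if one exists.
\end{problem}

\begin{problem}[\mwp{} and \miwp]
{\bf Given:} a preference system with nonnegative edge weights. {\bf Find:} a popular matching of maximum (\mwp) or minimum (\miwp) weight.
\end{problem}

The \emph{type} of a \pmffe{} instance is $(|U^{in}|,|U^{out}|,|F^{in}|,|F^{out}|)$. A type is \emph{easy} if its entries sum to at most $1$, or if it has the form $(k,0,0,0)$ or $(0,k,0,0)$. The main theorem of~\cite{FPZ} says that \pmffe{} is polynomial for easy types and NP-complete for every other fixed type.

\begin{theorem}\label{thm:degree}
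Fix a type, and bounds $\Delta_A,\Delta_B\in\mathbb N\cup\{\infty\}$ on the list lengths of men and women. If the type is easy or $\min\{\Delta_A,\Delta_B\}\le2$, then \pmffe{} is solvable in polynomial time. In all other cases it is NP-complete, even on connected planar graphs.
\end{theorem}

The Strong Exponential Time Hypothesis (SETH)~\cite{IP} asserts that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be solved in time $O^*(2^{(1-\varepsilon)n})$.

\begin{theorem}\label{thm:count}
With sets of arbitrary size, \pmffe{} can be solved in time $O^*(\min\{\sigma,\delta\})$, and in linear time on instances with a master list on one side. Under SETH, for no $\varepsilon>0$ can it be solved in time $O^*(\sigma^{1-\varepsilon})$ or $O^*(\delta^{1-\varepsilon})$, even for two forced edges and maximum degree three.
\end{theorem}

\begin{theorem}\label{thm:weights}
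Let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item \mwp{} and \miwp{} can be solved in polynomial time if all lists on one side have length at most two, and in time $O^*(\sigma\delta)$ in general. Under SETH, they cannot be solved in time $O^*((\sigma\delta)^{1-\varepsilon})$.
\item It is NP-hard to approximate \mwp{} within $1/2+\varepsilon$, or \miwp{} within any constant, on each of the following classes of instances of maximum degree three: planar instances; instances with master lists on both sides; instances with $\delta=1$.
\end{enumerate}
\end{theorem}

The factor for \mwp{} is tight, because a $1/2$-approximation can always be found in polynomial time~\cite{FPZ}.

\section{Definitions and basic facts on certificates}\label{sec:def}

Given a matching $M$ and $v\in\Gamma(u)\cup\{\emptyset\}$, let $\vote_u(v)$ be $1$ if $u$ prefers $v$ to $M(u)$, $0$ if $v=M(u)$, and $-1$ otherwise. A \emph{leveled matching} is a pair $(M,\lambda)$, where $\lambda:V\to\{-1,0,1\}$ is equal on matched pairs and zero on exposed vertices. The \emph{state} of $u$ is $(M(u),\lambda(u))$. It determines the \emph{pressures} of $u$:
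\[
\pi_a(v)=\lambda(a)+\vote_a(v)\quad(a\in A),\qquad\qquad \pi_b(v)=\lambda(b)-\vote_b(v)\quad(b\in B).
\]
We call $(M,\lambda)$ a \emph{certificate}, and $\lambda$ a \emph{witness} of $M$, if
\begin{equation}\label{eq:cert}
\pi_a(b)\le\pi_b(a)\qquad\text{for all } ab\in E,\ a\in A,\ b\in B.
\end{equation}
An edge is \emph{tight} if equality holds and \emph{slack} otherwise. A witness is \emph{odd} if it is $\pm1$ on all of $V(M)$.

\begin{theorem}[\cite{KMN,Kav16,CK}; see also {\cite[Sections 2 and 3]{FKPZ}}]\label{thm:witness}
A matching is popular if and only if it has a witness, stable if and only if the zero function is a witness, and dominant if and only if it has an odd witness.
\end{theorem}

The cited papers use the vector equal to $-\lambda$ on $A$ and to $\lambda$ on $B$. Three facts about certificates follow directly from~\eqref{eq:cert}.
\begin{enumerate}[(F1)]
\item No edge joins two exposed vertices.
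\item The man of a blocking edge has level $-1$, and its woman has level $1$.
\item The levels of the ends of a tight edge have the same parity.
\end{enumerate}
The next lemma is the usual complementary slackness statement, see~\cite{Kav18}.

\begin{lemma}\label{lem:tight}
Let $(M,\lambda)$ be a certificate and $N$ a popular matching. Every edge of $N$ is tight. A vertex of $V(M)\setminus V(N)$ has level $1$ if it is a man and $-1$ if it is a woman. If $\lambda$ is odd, then $V(N)\subseteq V(M)$.
\end{lemma}
\begin{proof}
Let $\alpha=-\lambda$ on $A$ and $\alpha=\lambda$ on $B$. Then $\vote_a(b)+\vote_b(a)\le\alpha_a+\alpha_b$ for every edge $ab$, and $\vote_u(\emptyset)\le\alpha_u$ for every vertex $u$. Since both matchings are popular,
\[
0=\phi(N,M)-\phi(M,N)=\sum_u\vote_u(N(u))\le\sum_u\alpha_u=0.
\]
Equality gives the first two assertions. If $\lambda$ is odd, no tight edge meets an $M$-exposed vertex, by (F1) and (F3). This gives the third.
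\end{proof}

Being a certificate is a \emph{local} property. Suppose that each vertex $u$ chooses the state $(\emptyset,0)$ or a state in $\Gamma(u)\times\{-1,0,1\}$. The result is a certificate exactly when the two states at each edge $ab$ satisfy~\eqref{eq:cert} and are consistent: $a$ chooses $b$ if and only if $b$ chooses $a$, and in that case their levels agree. The constraints of \pmffe{} are also local. They prescribe a set $P_u\subseteq\Gamma(u)\cup\{\emptyset\}$ of \emph{permitted} partners for each $u$.

Finally, stable matchings and dominant matchings can each be listed with polynomial delay. Indeed, linear optimization over either family~\cite{ILG,CK} tests whether some member contains one given set of edges and avoids another. We can therefore branch on the edges without entering an empty branch. By locality, finding an odd witness of a given dominant matching is a 2-SAT problem.

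\section{The algorithms}\label{sec:alg}

\subsection{From a popular matching to a reference matching}

A \emph{reference} is a certificate $(R,\rho)$ in which $\rho$ is zero (the \emph{stable case}) or odd (the \emph{dominant case}). Denote its pressures by $\pi^R$. For a leveled matching $(M,\lambda)$ with pressures $\pi$, define the \emph{offset}
\begin{equation}\label{eq:offset}
d(u):=\lambda(u)-\pi^R_u(M(u))=\pi_u(R(u))-\rho(u).
\end{equation}
For every $v\in\Gamma(u)$ we have
\begin{equation}\label{eq:near}
\pi_u(v)-\pi^R_u(v)=d(u)\ \text{ if } M(u)=R(u),\qquad |\pi_u(v)-\pi^R_u(v)-d(u)|\le1\ \text{ always.}
\end{equation}
To see the inequality, suppose $M(u)\ne R(u)$. As $v$ varies, the difference between the votes of $u$ relative to $M$ and to $R$ stays in $\{0,1,2\}$ or stays in $\{0,-1,-2\}$. It takes the middle value at $v=M(u)$.

We say that $(M,\lambda)$ is \emph{close} to $(R,\rho)$ if $d(u)=0$ whenever $M(u)\ne R(u)$, and $|\lambda(u)-\rho(u)|\le1$ whenever $M(u)=R(u)$. In that case:
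\begin{enumerate}[(C1)]
\item every pressure differs from the corresponding reference pressure by at most $1$;
\item every vertex $u$ either has its reference state or has level $\rho(u)\pm1$.
\end{enumerate}

\begin{lemma}\label{lem:close}
Let $M$ be popular. Among the stable (resp.\ dominant) matchings, let $R$ maximize $|R\cap M|$, and let $\rho$ be zero (resp.\ any odd witness of $R$). Then $(M,\lambda)$ is close to $(R,\rho)$ for every (resp.\ some) witness $\lambda$ of $M$.
\end{lemma}
\begin{proof}
Take any witness $\lambda$ of $M$, and consider the components of the graph $(V,M\cup R)$. By Lemma~\ref{lem:tight}, their edges are tight in both certificates. Hence $d$ is constant on each component, by~\eqref{eq:offset}, and so are the parities of $\lambda$ and $\rho$, by (F3).

Moreover, $d=0$ on a component with a vertex $u$ exposed by $M$ or $R$. This is clear if both matchings expose $u$. Otherwise, suppose that $u$ is a man; women are symmetric. If only $M$ exposes him, Lemma~\ref{lem:tight} gives $\rho(u)=1$, so $d(u)=-\pi^R_u(\emptyset)=0$. If only $R$ does, it gives $\lambda(u)=1$, so $d(u)=\pi_u(\emptyset)=0$.

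Define $(R',\rho')$ component by component. Where $d=0$, it equals $(R,\rho)$. Where $d\ne0$, let $R'=M$ and
\[
\rho'=\begin{cases}\lambda&\text{if $\lambda$ and $\rho$ have the same parity there,}\\ \lambda-\operatorname{sgn}(d)&\text{otherwise.}\end{cases}
\]
In the dominant case, $\rho'$ is $\pm1$ on $V(R')=V(R)$. In the stable case, $|d-\lambda|\le1$ implies $\lambda\in\{0,\operatorname{sgn}(d)\}$ wherever $d\ne0$, and so $\rho'=0$.

We claim that the pressures $\pi'$ of $(R',\rho')$ satisfy~\eqref{eq:cert}. On any one component, $\pi'$ equals $\pi^R$ or equals $\pi$ plus a constant. This settles the edges with both ends in the same component.

Now let $uv$ join two components, so that $uv\notin M\cup R$. Let $Z$ be the set of odd integers in the stable case and of even integers in the dominant case. Write $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ for rounding down and up to $Z$, and $\med$ for the median. We show that the pressures of $u$ toward $v$ satisfy
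\begin{equation}\label{eq:median}
\pi'=\med\bigl(\lfloor\pi\rfloor,\ \pi^R,\ \lceil\pi\rceil\bigr).
\end{equation}
If we are in the dominant case and $R$ exposes $u$, then so does $M$, and $\pi'=\pi^R=\pi$. Otherwise $\pi^R\in Z$, and we use~\eqref{eq:near}.
\begin{itemize}
\item If $d(u)=0$, then $\pi'=\pi^R$ and $|\pi-\pi^R|\le1$, so $\lfloor\pi\rfloor\le\pi^R\le\lceil\pi\rceil$.
\item If $d(u)>0$, then $\pi'\in Z\cap\{\pi,\pi-1\}$ and $\pi\ge\pi^R$, so $\pi'=\lfloor\pi\rfloor\ge\pi^R$.
\item If $d(u)<0$, then symmetrically $\pi'=\lceil\pi\rceil\le\pi^R$.
\end{itemize}
This proves~\eqref{eq:median}. Its right-hand side is nondecreasing in $\pi$ and $\pi^R$, both of which satisfy~\eqref{eq:cert}. The claim follows.

Thus $R'$ is stable (resp.\ dominant), and $R'\cap M\supseteq R\cap M$. By the choice of $R$, no component with $d\neq0$ contains an edge of $M\setminus R$. As both matchings cover such a component, we obtain $d(u)=0$ whenever $M(u)\ne R(u)$. This finishes the stable case.

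In the dominant case, some vertices may still have $|\lambda-\rho|=2$. They have $d\ne0$, so they come in pairs joined by edges of $M\cap R$. Reset their levels to $0$. The new leveled matching is close to $(R,\rho)$. By~\eqref{eq:near}, its pressures at every vertex are $\med(\pi^R-1,\pi,\pi^R+1)$. Monotonicity shows once more that it is a certificate.
\end{proof}

\subsection{Certificates close to a fixed reference}

Fix a reference $(R,\rho)$. We build a bipartite multigraph $H$ on $V$ and some new leaves. Its edges carry levels, and are as follows:
\begin{itemize}
\item for each $ab\in R$, two parallel edges $ab$, of levels $\rho(a)-1$ and $\rho(a)+1$;
\item for each $ab\notin R$ that is tight in the reference, an edge $ab$ of level $\pi^R_a(b)=\pi^R_b(a)$;
\item for each $u\in V(R)$ with $\pi^R_u(\emptyset)=0$, an edge of level $0$ from $u$ to a new leaf, which stands for $\emptyset$.
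\end{itemize}
All edges at $u\in V$ have level $\rho(u)\pm1$. In $H$, men prefer edges of lower level and women prefer edges of higher level. Within a level, the original preferences apply. In particular, the favorite edge of $u\in V(R)$ is a copy of $uR(u)$.

Call a matching $N$ of $H$ \emph{self-supporting} if the following holds: whenever a covered vertex prefers an edge $f$ to its own edge, the other end of $f$ is covered and prefers its own edge to $f$. The states \emph{induced} by $N$ are these: a covered vertex of $V$ takes the partner and the level of its edge in $N$, and an uncovered one keeps its reference state.

\begin{lemma}\label{lem:H}
The certificates close to $(R,\rho)$ are exactly the assignments of states induced by self-supporting matchings of $H$ with no edge of level $\pm2$.
\end{lemma}
\begin{proof}
Let $f=ab$ be an edge of $H$ of level $\ell$, with $a\in A$ and $b\in B$, and let $\pi$ be the pressures of the states induced by a matching $N$. Levels at a vertex differ by $0$ or $2$. Therefore:
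\begin{itemize}
\item[$(*)$] If $a$ is covered, he prefers $f$ to his own edge if and only if $\pi_a(b)>\ell$, and his own edge to $f$ if and only if $\pi_a(b)<\ell$. The same holds for $b$ with the inequalities reversed.
\end{itemize}

Let $(M,\lambda)$ be a close certificate, and suppose that $u$ does not have its reference state. Then $H$ has an edge from $u$ to $M(u)$ of level $\lambda(u)$. This follows from (C2) if $M(u)=R(u)$, and from $d(u)=0$ and Lemma~\ref{lem:tight} otherwise. If $M(u)\ne\emptyset$, then $M(u)$ does not have its reference state either. So these edges form a matching $N$ that induces $(M,\lambda)$.

Suppose that a covered man $a\in A$ prefers an edge $f$, of level $\ell$, to his own; women are symmetric. The edge $f$ does not lead to a new leaf, as his own edge would then have level $2$. So $f=ab$ with $b\in B$, and $\pi_b(a)\ge\pi_a(b)>\ell$. If $ab\notin R$, this differs from $\pi^R_b(a)=\ell$, so $b$ is covered. If $ab\in R$, then $b$ is covered because otherwise $a$, like $b$, would have his reference state. By $(*)$, $b$ prefers her own edge to $f$. Hence $N$ is self-supporting.

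Conversely, let $N$ be self-supporting, with no edge of level $\pm2$. If $u\in V(R)$ is covered, then so is $R(u)$, because the favorite edge of $u$ leads to $R(u)$. Thus the induced states form a leveled matching $(M,\lambda)$, which is close to $(R,\rho)$ by the definition of $H$. We verify~\eqref{eq:cert} for an edge $ab\notin M$.
\begin{itemize}
\item If $ab\in R$, then $d(a)=d(b)=0$, so $\pi_a(b)=\rho(a)=\rho(b)=\pi_b(a)$.
\item Suppose that $ab$ is slack in the reference. If $\pi^R_b(a)-\pi^R_a(b)\ge2$, apply (C1). If the difference is $1$, we are in the dominant case and one end is $R$-exposed. By (F1) and (F3) that end is isolated in $H$. Its pressure is unchanged, and (C1) again suffices.
\item Suppose that $ab\notin R$ is tight in the reference, with level $\ell$ in $H$. Both pressures lie in $[\ell-1,\ell+1]$. If $\pi_a(b)=\ell+1$, then $a$ is covered and prefers $ab$ to his own edge. So $b$ is covered and prefers her own edge, which gives $\pi_b(a)=\ell+1$. Symmetrically, $\pi_b(a)=\ell-1$ implies $\pi_a(b)=\ell-1$. In the remaining case, $\pi_a(b)\le\ell\le\pi_b(a)$.\qedhere
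\end{itemize}
\end{proof}

The next procedure adapts the classical reduction of preference lists for stable matchings~\cite{GI}; see~\cite{DFFS} for stable matchings with forbidden edges.

\begin{lemma}\label{lem:delete}
Given a set $X$ of edges of $H$, we can find in linear time a self-supporting matching that avoids $X$ and covers every vertex covered by some self-supporting matching avoiding $X$.
\end{lemma}
\begin{proof}
Declare the edges of $X$ \emph{dead} and all others \emph{live}. Apply the following rule until nothing changes.
\begin{quote}
If $f=uv$ is an edge, live or dead, and all edges that $u$ prefers to $f$ are dead, then all edges that $v$ ranks below $f$ die.
\end{quote}
This takes linear time. Each list has one pointer that advances from the top to the first live edge, triggering the rule, and one that moves up from the bottom, killing edges. By induction, a self-supporting matching that avoids $X$ contains no dead edge: if it matches $v$ below $f$, then it matches $u$ above $f$.

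Let $N$ consist of the best live edge of each man who has a live edge, where new leaves count as men or women according to their side. By the rule, each such edge is the worst live edge of its woman, so $N$ is a matching. The same argument with the sides exchanged shows that equally many men and women have live edges. Hence $N$ covers every vertex with a live edge.

Suppose that a covered vertex $v$ prefers $f=uv$ to its own edge. That edge is live, so $u$ has a live edge better than $f$. In particular, $u$ is covered. If $u$ is a man, his own edge is therefore better than $f$. If $u$ is a woman, then $f$ and all better edges of the man $v$ are dead. By the rule, so are all her edges below $f$, and her own edge is again better than $f$.
\end{proof}

\begin{lemma}\label{lem:decide}
Given a reference, we can find in linear time a close certificate in which all partners are permitted, or conclude that there is none.
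\end{lemma}
\begin{proof}
Let $X$ contain the edges of $H$ that have level $\pm2$ or give some vertex a partner that is not permitted. By Lemma~\ref{lem:H}, we need a self-supporting matching that avoids $X$ and covers every $u$ with $R(u)\notin P_u$. If there is one, the matching of Lemma~\ref{lem:delete} qualifies.
\end{proof}

\subsection{Weights}

\begin{lemma}\label{lem:weighted}
For arbitrary rational edge weights, a popular matching of minimum weight among those with permitted partners can be found, if one exists, in time $O^*(\sigma\delta)$. Polynomial time suffices if all lists on one side have length at most two.
\end{lemma}
\begin{proof}
Fix an odd witness $\rho_D$ for each dominant matching $D$. Given a popular matching $M$, apply Lemma~\ref{lem:close} first in the dominant case, and then in the stable case to the resulting witness. We obtain a certificate $(M,\lambda)$ close both to some $(D,\rho_D)$ and to some $(S,0)$. By (C2) and $V(M)\subseteq V(D)$, a vertex $u$ of level $0$ has state $(S(u),0)$, and a vertex of odd level has state $(D(u),\rho_D(u))$.

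For each pair $(S,D)$, encode the choice between these two states by $x_u=0$ and $x_u=1$. The local condition on an edge $ab$ holds for $(x_a,x_b)=(0,0)$ and $(1,1)$. It therefore amounts to at most two inequalities, $x_a\le x_b$ and $x_b\le x_a$. The sets $P_u$ exclude values of single variables, and the weight is an affine function of $x$. This is a minimum weight closure problem, which is solved by a minimum cut~\cite{Pic}. We return the best solution over all pairs.

Now suppose that every man has degree at most two. Compute a dominant matching $D$. By Lemma~\ref{lem:tight}, the vertices outside $V(D)$ have state $(\emptyset,0)$ in every certificate, so their edges only restrict the states of individual neighbors. A component of $G[V(D)]$ with $k$ men has $k$ women and at most $2k$ edges. Hence it contains at most one cycle. Try all states of one vertex on that cycle, and optimize over the remaining forest by dynamic programming. This is polynomial, since the conditions are local and each vertex has $O(|V|)$ states.
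\end{proof}

\section{The reduction}\label{sec:red}

\subsection{From an implication system to $G(\Phi)$}

An \emph{implication system} $\Phi$ is a set of clauses, each on distinct Boolean variables, of three kinds: \emph{links} $x\to y$, \emph{forks} $x\to y\vee z$, and \emph{joins} $x\wedge y\to z$. Variables on the left are \emph{premises} and those on the right are \emph{conclusions}. We require a linear order of the variables in which the premises of each clause precede its conclusions. Some variables are designated as \emph{terminals}; each occurs only as a premise or only as a conclusion. An assignment to the terminals is \emph{feasible} if it extends to an assignment satisfying $\Phi$.

We call $\Phi$ \emph{planar} if its variable--clause incidence graph has a plane drawing in which the occurrences of each variable as a conclusion are consecutive around it.

\begin{lemma}\label{lem:red}
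From $\Phi$ we can construct in polynomial time a preference system $G(\Phi)$ of maximum degree three, containing disjoint paths $a_x,b_x,g_x,h_x$ for the terminals $x$, with the following properties.
\begin{enumerate}[(i)]
\item In a popular matching, each terminal $x$ is either \emph{on} ($a_xb_x$ and $g_xh_x$ are used) or \emph{off} ($b_xg_x$ is used and $a_x,h_x$ are exposed). Reading on as true, the assignments that occur are exactly the feasible ones.
\item If $\Phi$ has $j$ joins and $j'$ forks, then $\sigma\le2^{j}$ and $\delta\le2^{j'}$.
\item If $\Phi$ has no joins, there are master lists on both sides.
\item If $\Phi$ is planar, so is $G(\Phi)$. If the incidence graph is connected, so is $G(\Phi)$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. We first normalize $\Phi$. Replace a variable $x$ with $r$ occurrences by a chain of links $x^0\to x^1\to\dots\to x^{r+1}$. Give one occurrence to each of $x^1,\dots,x^r$, starting with the occurrences as a conclusion. If $x$ is a terminal, its role passes to $x^0$ if it is never a conclusion, and to $x^{r+1}$ otherwise.

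Feasible assignments are preserved. In one direction, give all copies the value of $x$. In the other, give $x$ the value of a copy that follows or equals every copy holding an original conclusion, and precedes or equals every copy holding an original premise. If $x$ is a terminal, the terminal copy is such a copy. Planarity is preserved if the chain follows the cyclic order around $x$.

We may thus assume that each variable has at most three occurrences, at most two as a premise and at most two as a conclusion, and that each terminal occurs only once, in a link.

\subsection{The preference system}

A variable $x$ is represented by a man $a_x$, a woman $b_x$, and the edge $a_xb_x$. A terminal has in addition a man $g_x$ with list $b_x,h_x$ and a woman $h_x$ with list $g_x$. Lists are written from best to worst. A link $x\to y$ is represented by the edge $a_xb_y$. Each fork and each join has its own men $p_1,p_2,e,g$ and women $q_1,q_2,f,h$, and a join has one more man $o$. Their lists, which also define their edges, are:
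\[
\begin{array}{ll@{\qquad}|@{\qquad}ll}
\multicolumn{2}{c}{\text{fork } x\to y\vee z}&\multicolumn{2}{c}{\text{join } x\wedge y\to z}\\ \hline
p_1:\ b_y,q_1,q_2 & q_1:\ p_1,p_2,a_x & p_1:\ q_1,f,q_2 & q_1:\ p_2,a_x,p_1\\
p_2:\ q_1,q_2 & q_2:\ p_1,p_2,e & p_2:\ b_z,q_2,q_1 & q_2:\ p_1,p_2,o\\
e:\ b_z,f,q_2 & f:\ g,e & e:\ f & f:\ g,p_1,e\\
g:\ f,h & h:\ g & g:\ f,h & h:\ g,a_y\\
&& o:\ q_2 &
\end{array}
\]
The man $a_x$ ranks first his neighbors arising from links and forks, then $b_x$, and then his neighbors in joins. The woman $b_x$ ranks first $g_x$, if he exists, then $a_x$, and then her other neighbors. The order within these groups is arbitrary for now. The graph is bipartite and has maximum degree three.

The vertex set is partitioned into \emph{pieces}, for which we define \emph{modes}.
\begin{itemize}
\item A vertex $o$ is exposed.
\item An edge $a_xb_x$, for a non-terminal $x$, is matched, at any level.
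\item A \emph{switch} is a path $e,f,g,h$, or the path $a_x,b_x,g_x,h_x$ of a terminal. When \emph{off}, it uses its middle edge and all levels are $0$. When \emph{on}, it uses its first edge at level $1$ and its last edge at level $-1$.
\item A \emph{square} is a cycle $p_1,q_1,p_2,q_2$. It is \emph{straight} if it uses $p_1q_1,p_2q_2$, and \emph{crossed} if it uses $p_1q_2,p_2q_1$. Its four vertices have an arbitrary common level, with one exception: in a crossed square of a fork, $p_1q_2$ has level $-1$ and $p_2q_1$ has level $1$.
\end{itemize}
Edges between different pieces are called \emph{connectors}.

\begin{claim}\label{cl:modes}
A leveled matching without connectors satisfies~\eqref{eq:cert} inside every piece if and only if every piece is in one of its modes.
\end{claim}
\begin{proof}
In a mode with a common level, each unused edge of the piece receives opposite votes and is tight. In the other two modes, both pressures on each unused edge are $0$.

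Conversely, assume~\eqref{eq:cert} inside the pieces. By (F1), single edges and squares are perfectly matched. If a switch omits its middle edge, that edge blocks, and (F2) forces the switch to be on. If the square of a fork is crossed, then $p_1q_1$ blocks, and (F2) gives the stated levels. In all other cases, each unused edge $ab$ of the piece receives opposite votes, so $\lambda(a)\le\lambda(b)$. In a square this forces a common level. In a switch it gives $0=\lambda(e)\le\lambda(f)=\lambda(g)\le\lambda(h)=0$.
\end{proof}

In every mode, $a_x$ and $b_x$ have a common level $\lambda_x$. Their pressure on a connector is $\lambda_x+1$, except that $a_x$ has pressure $\lambda_x-1$ toward a join. Here we use that terminals do not occur in joins.

\subsection{From feasible assignments to popular matchings}

Take a satisfying assignment and let $\lambda_x\in\{0,1\}$ be the value of $x$. This fixes the modes of the variables, and the connectors of links satisfy~\eqref{eq:cert}. For each fork and join, choose a row of the corresponding table whose condition holds. Such a row exists because the clause is satisfied. The entries are the pressures of the man and of the woman on each connector.
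\[
\begin{array}{c|ll|cccc}
\text{fork}&\text{square}&\text{switch}&a_xq_1&p_1b_y&eq_2&eb_z\\ \hline
\lambda_x=0&\text{straight, level }0&\text{off}&(1,1)&(1,\lambda_y+1)&(1,1)&(1,\lambda_z+1)\\
\lambda_y=1&\text{straight, level }1&\text{off}&(\lambda_x+1,2)&(2,2)&(1,2)&(1,\lambda_z+1)\\
\lambda_z=1&\text{crossed}&\text{on}&(\lambda_x+1,2)&(0,\lambda_y+1)&(0,0)&(2,2)
\end{array}
\]
\[
\begin{array}{c|ll|ccccc}
\text{join}&\text{square}&\text{switch}&a_xq_1&a_yh&p_1f&oq_2&p_2b_z\\ \hline
\lambda_x=0&\text{straight, level }0&\text{on}&(-1,-1)&(\lambda_y-1,0)&(-1,0)&(1,1)&(1,\lambda_z+1)\\
\lambda_y=0&\text{crossed, level }0&\text{off}&(\lambda_x-1,1)&(-1,-1)&(1,1)&(1,1)&(1,\lambda_z+1)\\
\lambda_z=1&\text{straight, level }1&\text{on}&(\lambda_x-1,0)&(\lambda_y-1,0)&(0,0)&(1,2)&(2,2)
\end{array}
\]
In every entry, the first number is at most the second. By Claim~\ref{cl:modes} we have a certificate. So every feasible assignment occurs in a popular matching.

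\begin{claim}\label{cl:connectors}
No popular matching contains a connector.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:tight}, it suffices to make each connector slack in some certificate. Fix a clause, and set to true exactly the variables that come after its last premise. This satisfies $\Phi$, since a clause with a true premise has only true conclusions. The fixed clause has false premises and true conclusions. If it is a link, its connector is slack. Otherwise all three rows of its table are available. Each connector of a fork is then slack in the first or second row, and each connector of a join is slack in the first or third row.
\end{proof}

\subsection{From popular matchings to feasible assignments}

Take any certificate. By Claims~\ref{cl:modes} and~\ref{cl:connectors}, every piece is in one of its modes. Declare $x$ true if $\lambda_x=1$; for a terminal, this means that it is on. We check that all clauses hold.

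The connector of a link $x\to y$ gives $\lambda_x\le\lambda_y$.

Consider a fork with $\lambda_x=1$. The connector $a_xq_1$ forces $\lambda(q_1)=1$. If the square is straight, then $p_1$ has pressure $2$ toward $b_y$, so $\lambda_y=1$. If it is crossed, then $q_2$ has pressure $0$ toward $e$. An exposed man has pressure $1$ on all his edges, so $e$ is covered and the switch is on. Now $e$ has pressure $2$ toward $b_z$, so $\lambda_z=1$.

Consider a join whose square has level $\ell$. The connector $oq_2$ gives $\ell\ge0$. The pressures $\pi_{q_1}(a_x)$ and $\pi_{p_1}(f)$ have the same value $\mu$, which is $\ell-1$ if the square is straight and $\ell+1$ if it is crossed. Suppose that $\lambda_x=\lambda_y=1$. The connector $a_xq_1$ gives $\mu\ge0$. The connector $a_yh$ forces $h$ to be covered, since an exposed woman has pressure $-1$. So the switch is on, and $\mu\le\pi_f(p_1)=0$. Hence $\mu=0$ and $\ell=1$, and the connector $p_2b_z$ gives $\lambda_z=1$.

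This completes the proof of part (i) of Lemma~\ref{lem:red}.

\subsection{Further properties of $G(\Phi)$}

For (ii), the zero witness forces every switch to be off and the square of every fork to be straight. This leaves two choices of edges per join. An odd witness forces every switch to be on. In a join it then gives $\ell=1$ and $\mu\le0$, so the square is straight. This leaves two choices of edges per fork.

For (iii), group the vertices into blocks, one for each variable and one for each fork. Order the blocks by the order of the variables, inserting each fork after its premise and before its conclusions. Rank later blocks above earlier ones. Inside a fork, rank the men as $p_1,p_2,g,e$ and the women as $f,q_1,q_2,h$. Inside a terminal, rank the men as $g_x,a_x$ and the women as $b_x,h_x$. Every edge between blocks joins a man to a woman of a later block. He ranks her above his own block, and she ranks him below hers. So all lists agree with these two rankings, once we use the rankings to fix the orders left arbitrary.

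For (iv), start from the incidence graph. A variable has degree at most three, so splitting it into $a_x$ and $b_x$ preserves planarity, as does attaching $g_x,h_x$. The gadget of a fork or join is a cycle with trees attached. It can be drawn with all its vertices on the outer face, and a reflection, if needed, puts its three external edges in the required cyclic order. All gadgets are connected. This proves Lemma~\ref{lem:red}.\hfill$\square$

\section{Proofs of Theorems~\ref{thm:degree}, \ref{thm:count}, and~\ref{thm:weights}}\label{sec:proofs}

We use two operations on implication systems. The \emph{dual} of a system exchanges premises with conclusions and $\vee$ with $\wedge$, and hence forks with joins. An assignment satisfies a system if and only if its complement satisfies the dual. A \emph{long fork} $s\to z_1\vee\dots\vee z_k$ abbreviates the clauses $s\to y_1$, $y_i\to z_i\vee y_{i+1}$ for $i<k$, and $y_k\to z_k$, with new variables $y_i$.

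\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The polynomial cases follow from~\cite{FPZ} and Lemma~\ref{lem:weighted}. Membership in NP follows from Theorem~\ref{thm:witness}.

For hardness we use planar monotone rectilinear 3-SAT, which is NP-complete~\cite{dBK}. An instance $\psi$ has clauses of at most three literals, all positive or all negative, and comes with a drawing without crossings. The variables are segments of a horizontal axis. Positive clauses are horizontal segments above the axis, negative clauses are horizontal segments below it, and vertical legs join clauses to their variables. We may assume that every variable occurs and that some variable occurs with both signs. By doubling legs, we give each clause exactly three. A clause, its legs, and the axis then enclose two \emph{pockets}.

We construct a system $\Phi$ containing the variables of $\psi$ and terminals $s,t$. Replace each positive clause, with legs to $x_1,x_2,x_3$ from left to right, by the following clauses on new variables $r,r_1,r_2,m_1,m_2,y_1,y_2,y_3$ (see Figure~\ref{fig:clause}):
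\begin{gather*}
r\to y_1\vee m_1,\qquad r\to m_2\vee y_3,\qquad m_1\wedge m_2\to y_2,\qquad y_i\to x_i\quad(i=1,2,3),\\
y_1\to r_1,\qquad m_1\to r_1,\qquad m_2\to r_2,\qquad y_3\to r_2.
\end{gather*}
If $r$ is true, these force $r_1$, $r_2$, and at least one $x_i$ to be true. Conversely, if some $x_i$ is true, they are satisfied by $r=r_1=r_2=1$, $y_i=x_i$, $m_1=\neg x_1$, and $m_2=\neg x_3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,yscale=0.85]
\node (r) at (0,4) {$r$};
\node (f1) at (-2,3) {$\vee$}; \node (f2) at (2,3) {$\vee$};
\node (y1) at (-3,2) {$y_1$}; \node (m1) at (-1,2) {$m_1$};
\node (m2) at (1,2) {$m_2$}; \node (y3) at (3,2) {$y_3$};
\node (r1) at (-2,1) {$r_1$}; \node (jn) at (0,1) {$\wedge$}; \node (r2) at (2,1) {$r_2$};
\node (y2) at (0,0) {$y_2$};
\node (x1) at (-3,-1) {$x_1$}; \node (x2) at (0,-1) {$x_2$}; \node (x3) at (3,-1) {$x_3$};
\foreach \ta/\he in {r/f1,r/f2,f1/y1,f1/m1,f2/m2,f2/y3,y1/r1,m1/r1,m2/r2,y3/r2,m1/jn,m2/jn,jn/y2,y1/x1,y2/x2,y3/x3}
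  \draw[->] (\ta)--(\he);
\end{tikzpicture}
\caption{A positive clause. The value true passes from $r$ into both pockets.}\label{fig:clause}
\end{figure}

If a positive clause $C$ lies in no pocket, add a link from $s$ to its variable $r$. Otherwise, the smallest pocket containing $C$ is the $i$-th pocket of some clause $C'$, and we add a link from $r_i$ of $C'$ to $r$ of $C$. By induction on the nesting, if $s$ is true then so is every $r$. Hence an assignment of $\psi$ extends to this part with $s$ true if and only if it satisfies the positive clauses.

Below the axis, use the reflected dual construction, with $t$ in place of $s$. Then $\psi$ is satisfiable if and only if $\Phi$ has a solution with $s$ true and $t$ false. Finally, add a variable $z$, the link $s\to z$, and any fixed number of \emph{spare} terminals $s_i$ with links $s_i\to z$. With $z$ true, the spare terminals can take any values.

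Place $s$ at the top, $t$ at the bottom, and $z$ and the $s_i$ to one side. The outermost clauses in a pocket lie side by side, and so do the outermost clauses of a half-plane. Therefore the incidence graph can be drawn without crossings so that every edge descends, from premise to clause to conclusion. The heights give the required order of the variables, and the drawing shows that $\Phi$ is planar. By Lemma~\ref{lem:red}, $G(\Phi)$ is connected and planar, with maximum degree three.

For a terminal $x$, each of the requirements $a_x\in U^{in}$, $a_xb_x\in F^{in}$, $b_xg_x\in F^{out}$ says exactly that $x$ is on. Each of $a_x\in U^{out}$, $b_xg_x\in F^{in}$, $a_xb_x\in F^{out}$ says exactly that $x$ is off. A type that is not easy provides two elements, the first not in $U^{out}$ and the second not in $U^{in}$. Use the first to turn $s$ on and the second to turn $t$ off. Place each remaining element on its own spare terminal. The instance has the prescribed type, and it has a solution if and only if $\psi$ is satisfiable.
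\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
List the stable and the dominant matchings alternately. Apply Lemma~\ref{lem:decide} to each, with the zero witness or one odd witness respectively. Stop when a solution is found or one list is exhausted. By Lemma~\ref{lem:close}, either list alone yields a solution if there is one. With a master list, the only stable matching is found in linear time by the Gale--Shapley algorithm, and one application of Lemma~\ref{lem:decide} suffices.

For the lower bounds, take a CNF formula on $n$ variables. Introduce terminals $s,t$ and separate variables $x_i,\bar x_i$ for the literals. Add the $n$ joins $x_i\wedge\bar x_i\to t$ and, for each clause, a long fork from $s$ to its literals. The formula is satisfiable if and only if it is feasible to have $s$ true and $t$ false. By Lemma~\ref{lem:red}, this is an instance with two forced edges, maximum degree three, and $\sigma\le2^n$. The dual system, with $s$ false and $t$ true, gives such an instance with $\delta\le2^n$. Either of the excluded running times would solve $k$-SAT in time $O^*(2^{(1-\varepsilon)n})$ for all $k$.
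\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
In $G(\Phi)$ we can \emph{reward} a terminal $x$ for being on by putting weight on $a_xb_x$, or for being off by putting weight on $b_xg_x$. All other weights are zero. Moving each reward to the other edge of its terminal gives a \emph{complementary} instance of \miwp. The two weights of any popular matching add up to the sum of all rewards.

(a) The algorithms are those of Lemma~\ref{lem:weighted}. For the lower bound, take a $k$-CNF formula with $n$ variables and $m$ clauses. Use a terminal $t$ and the joins $x_i\wedge\bar x_i\to t$. For every clause and every assignment of its variables that satisfies it, add a terminal with links to the literals made true by that assignment. Reward each of these terminals with $1$ for being on, and reward $t$ with $2^km$ for being off.

If $t$ is on, the weight is at most $2^km$. If $t$ is off, the true literals are consistent, so at most one terminal per clause is on. Thus weight $2^km+m$ is attained if and only if the formula is satisfiable. There are $n$ joins and no forks, so $\sigma\delta\le2^n$. The bound for \mwp{} follows, and the complementary instance gives it for \miwp.

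(b) In the planar instance from the proof of Theorem~\ref{thm:degree}, reward $s$ with $1$ for being on and $t$ with $1$ for being off. The optimum of \mwp{} is $2$ if $\psi$ is satisfiable and at most $1$ otherwise. The complementary optimum is $0$ or at least $1$, respectively.

For the other two classes we use the following theorem of Dinur, Guruswami, Khot, and Regev~\cite{DGKR}. Fix $k\ge3$ and a small $\eta>0$. Given a $k$-uniform hypergraph with nonnegative vertex weights $\omega$ of sum $1$, let $\tau$ be the minimum weight of a vertex cover. Then it is NP-hard to distinguish $\tau\le\frac1{k-1}+\eta$ from $\tau\ge1-\eta$.

Take a terminal $s$ and a terminal for each vertex $v$ of the hypergraph. For each hyperedge, add a long fork from $s$ to its vertices. Reward $s$ with $1$ for being on, and $v$ with $\omega(v)$ for being off. If $s$ is off, the weight is at most $1$. If $s$ is on, an assignment is feasible exactly when the vertices that are on form a cover. So the optimum of \mwp{} is $2-\tau$ and the complementary optimum is $\tau$. The resulting ratios
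\[
\frac{1+\eta}{2-\frac1{k-1}-\eta}\qquad\text{and}\qquad\frac{1-\eta}{\frac1{k-1}+\eta}
\]
tend to $1/2$ and $\infty$ as $k\to\infty$ and $\eta\to0$. The system has no joins, so the instance has master lists on both sides. The dual system, with on and off exchanged, has the same optima. It has no forks, and hence $\delta=1$.
\end{proof}

\section{Consequences of the main theorems}\label{sec:last}

The first consequence is that, among classes closed under topological minors, the treewidth algorithm of~\cite{FKPZ} already covers every tractable case, unless P=NP.

\begin{corollary}
Let $\mathcal G$ be a class of graphs closed under topological minors, and consider preference systems whose graph lies in $\mathcal G$. If $\mathcal G$ has bounded treewidth, then \pmffe, \mwp, and \miwp{} are polynomial. Otherwise \pmffe{} is NP-complete for every type that is not easy, and the inapproximability bounds of Theorem~\ref{thm:weights}(b) hold.
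\end{corollary}
\begin{proof}
For bounded treewidth, a popular matching of minimum weight can be found in polynomial time for weights of arbitrary sign~\cite{FKPZ}. This covers \pmffe, since the number of violated requirements is an affine function of the matching. If the treewidth is unbounded, every planar graph is a minor of a member of $\mathcal G$~\cite{RS}. A minor of maximum degree three is a topological minor, so $\mathcal G$ contains all planar graphs of maximum degree three. Now apply Theorems~\ref{thm:degree} and~\ref{thm:weights}.
\end{proof}

In general, \miwp{} has no approximation guarantee at all, and deciding whether a given set is $V(M)$ for a popular matching $M$ is NP-complete~\cite{FPZ}. Both obstacles disappear when $\sigma$ or $\delta$ is polynomially bounded, and in particular under a master list.

\begin{corollary}
In time $O^*(\min\{\sigma,\delta\})$ one can decide whether a given set $U$ equals $V(M)$ for some popular matching $M$, and one can approximate \miwp{} within a factor $|V|/2$.
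\end{corollary}
\begin{proof}
For the first task, apply Theorem~\ref{thm:count} with $U^{in}=U$ and $U^{out}=V\setminus U$. For the second, use it to find the least edge weight $\theta$ such that some popular matching avoids all edges heavier than $\theta$. That matching has weight at most $\theta|V|/2$, and the optimum is at least $\theta$.
\end{proof}

The exact approximability of \miwp{} under a master list is not determined here. Theorem~\ref{thm:weights} excludes every constant factor, while the corollary achieves $|V|/2$.

\end{document}
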